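\documentclass[12pt]{amsart}
\calclayout
\usepackage{amssymb,amsmath,amsthm,enumitem,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\gu}{\mathfrak{g}}
\newcommand{\gd}{\mathfrak{d}}
\newcommand{\un}{\mathrm{un}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\Pot}{\operatorname{Pot}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}

\begin{document}

\title[Potentials for $A_2$-local systems]{A short proof of the classification of potentials for $A_2$-local systems on surfaces}
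\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Quivers with potential, Jacobian algebras, cluster varieties}

\begin{abstract}
The quiver $Q_{\TT,2}$ encodes cluster coordinates on the moduli space of $PGL_3$-local systems on a closed surface with $d$ punctures. Abrikosov showed that the right-equivalence classes of strongly generic potentials on it form a space of dimension $d+2$, fibred in affine lines over classes of primitive potentials.

We give a short self-contained proof under the same hypotheses. Cycles are written as words in four letters, and in these letters the Jacobian relations take the same form everywhere on the surface. Evaluating one word in two ways shows that there is at most one parameter beyond the primitive part. A trace given by seven values shows that there is exactly one. The resulting normal form trivializes the fibration.
\end{abstract}

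\maketitle

\section{Introduction.}

\subsection{Motivation.}
A quiver with potential defines a $3d$ Calabi-Yau category \cite{G06}, which depends on the potential only through its right-equivalence class in the sense of \cite{DWZ}. One would therefore like to list these classes for the quivers $Q_{\TT,m}$ that Fock and Goncharov \cite{FG} attach to an ideal triangulation $\TT$ and the group $PGL_{m+1}$.

The case $m=1$ was studied by Labardini-Fragoso \cite{LF} and by Gei\ss, Labardini-Fragoso and Schr\"oer \cite{GLS}. The case $m=2$ is the main theorem of Abrikosov \cite[Theorems 1.3 and 5.1]{Ab}. Here the coefficients of the chordless cycles do not determine a potential up to equivalence: one more parameter appears. Smith recalls this result in \cite[Section 2.3]{Sm}, where he embeds categories coming from $Q_{\TT,m}$ into Fukaya categories. The purpose of this paper is to give it a simpler proof.

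\subsection{The space of strongly generic potentials.}
Let $\kk$ be a field of characteristic zero. Let $\TT$ be an ideal triangulation of a closed connected oriented surface with $d$ punctures, and let $n_p$ be the valence of a puncture $p$. As in \cite{Ab}, we assume that
\begin{equation}\label{hyp}
\text{every edge has distinct endpoints, and $n_p\geq 3$ for every $p$.}
\end{equation}

The chordless cycles of $Q_{\TT,2}$ are a triangle $T$ at each corner of $\TT$, a quadrilateral $E$ across each edge, and two concentric cycles $A_p$, $B_p$ around each puncture (called $L_p^{(1)}$, $L_p^{(2)}$ in \cite{Ab}). The terms of a potential on these cycles form its \emph{primitive part}. The potential is \emph{strongly generic} if these terms are all nonzero and satisfy one inequality per puncture (Definition~\ref{strong}). Write $\Pot(\TT,2)$ for the set of right-equivalence classes of strongly generic potentials. Fix a puncture $o$ and put
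\begin{equation}\label{nf}
W_{u,v,s}=\sum T-\sum E+\sum_p\,(v_pB_p-u_pA_p)+sA_o^2,\qquad u_p,v_p\in\kk^\times,\ s\in\kk .
\end{equation}

\begin{theorem}\label{main}
\begin{enumerate}[label=(\alph*)]
\item Every strongly generic potential on $Q_{\TT,2}$ is right-equivalent to some $W_{u,v,s}$ with $u_p\neq v_p$ for all $p$. All such $W_{u,v,s}$ are strongly generic.
\item The map $W_{u,v,s}\mapsto\bigl(\prod_p u_p,\ (v_p/u_p)_p,\ s/u_o^2\bigr)$ induces a bijection
\[
\Pot(\TT,2)\simeq \kk^\times\times(\kk\setminus\{0,1\})^d\times\kk ,
\]
under which passing to the class of the primitive part forgets the last coordinate.
\end{enumerate}
In particular, $\Pot(\TT,2)$ has dimension $d+2$, and its projection to the space of classes of primitive potentials is a fibration over its image with fibre $\mathbb A^1_\kk$.
\end{theorem}

\subsection{The method and earlier work.}
The proof in \cite{Ab} sorts cycles into straight, local and non-local ones, and removes them in several stages by explicit sequences of right-equivalences. It then constructs an invariant from tables of fifteen types of cycles.

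We compute tangent spaces to orbits instead. The main step is to read paths only at the vertices lying on the edges of $\TT$. A path becomes a word in four letters $a,l,r,f$, and the Jacobian relations become the seven identities \eqref{rel}. These show in a few lines that the tangent space has codimension at most one among the potentials without primitive part (Proposition~\ref{upper}). They also dictate a linear form that cuts it out (Propositions~\ref{trace} and~\ref{invariant}). A general lemma then converts tangent spaces into orbits.

Several ingredients are borrowed. Section~\ref{primsec} is a direct version of the case $m=2$ of \cite[Section 4]{Ab}; we do not revisit the description of primitive potentials given there for other $m$. The names $l,r,f$ also come from \cite{Ab}, and our form $\Theta$ is a compact counterpart of the invariant of the same name found there. Proving that a path vanishes by making it arbitrarily long is the device used by Ladkani for $m=1$ \cite[Section 3]{La}. Lemma~\ref{orbit} adapts the unipotent determinacy argument of Bruce, du Plessis and Wall \cite{BPW}. Hua and Zhou \cite{HZ} use the same kind of topological linear algebra to prove finite determinacy of quiver potentials. Beyond the basic facts recalled in Section~\ref{defs}, no result of these papers is assumed.

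\section{The quiver $Q_{\TT,2}$.}

\subsection{Darts and arrows.}
A \emph{dart} is an oriented edge of $\TT$, running from its \emph{tail} to its \emph{head}. For a dart $h$, let $\bar h$ be the reversed dart, $\sigma h$ the next dart clockwise with the same tail, and $\Delta_h$ the triangle to the right of $h$. The vertices of $Q=Q_{\TT,2}$ are the triangles and the darts; a dart is drawn on its edge, nearer to the tail. Each dart gives three arrows
\[
a_h\colon h\to\sigma h,\qquad b_h\colon h\to\Delta_{\bar h},\qquad c_h\colon \Delta_h\to h .
\]
By \eqref{hyp}, every triangle has three distinct vertices, and $Q$ has no loops, $2$-cycles or multiple arrows. Paths are composed from left to right. Two paths are \emph{parallel} if they have the same start and the same end.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8,>=stealth,every node/.style={font=\small}]
\draw[gray,dashed] (0,5.196) node[above,black]{$p$} -- (3,0) node[right,black]{$q$} -- (-3,0) node[left,black]{$x$} -- cycle;
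\foreach \N/\X/\Y in {pq/1/3.464,qp/2/1.732,qx/1/0,xq/-1/0,xp/-2/1.732,px/-1/3.464}
  \node[fill=white,inner sep=2pt] (\N) at (\X,\Y) {$\N$};
\node[inner sep=2pt] (D) at (0,1.732) {$\Delta$};
\draw[->] (pq)--node[above]{$a$}(px);
\draw[->] (qx)--node[right]{$a$}(qp);
\draw[->] (xp)--node[left]{$a$}(xq);
\draw[->] (px)--node[left]{$b$}(D);
\draw[->] (qp)--node[above]{$b$}(D);
\draw[->] (xq)--node[left]{$b$}(D);
\draw[->] (D)--node[right]{$c$}(pq);
\draw[->] (D)--node[right]{$c$}(qx);
\draw[->] (D)--node[above]{$c$}(xp);
\end{tikzpicture}
\caption{The part of $Q$ in one triangle. Its darts are named by tail and head.}
\label{fig}
\end{figure}

\subsection{Four letters.}
A path leaving a dart reaches the next dart either along an arrow $a_h$, or along $b_h$ followed by one of three $c$-arrows. We call these four paths \emph{letters} and denote them by $a,l,r,f$. In Figure~\ref{fig} the products $bc$ are named as follows.
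\begin{equation}\label{letters}
\begin{array}{c|ccc}
 & c_{pq} & c_{qx} & c_{xp}\\ \hline
b_{qp} & r & l & f\\
b_{px} & l & f & r\\
b_{xq} & f & r & l
\end{array}
\end{equation}
Thus $a$ turns a dart one step clockwise about its tail, $l$ turns it one step back, $f$ turns it one step clockwise about its head, and $r$ reverses it.

A path between darts is a \emph{word} in these letters, and is determined by its spelling and its initial dart. The cycles of $Q$ are the nonempty closed words up to rotation. Let $\FF$ be the algebra of possibly infinite linear combinations of words, including an empty word $e_h$ at each dart. In $\FF$ we let $a$ stand for $\sum_h a_h$, and similarly for $l,r,f$.

Unless stated otherwise, \emph{formulas are read from an initial dart $h$ with tail $p$ and head $q$}. We put
\[
A=a^{n_p},\qquad B=f^{n_q}.
\]
The closed words $al$, $rr$, $A$, $B$ represent cycles that we denote by $T_h$, $E_h=E_{\bar h}$, $A_p$, $B_q$.

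Call the words $a^i,\ f^i,\ a^ir,\ f^ir$ with $i\geq0$ \emph{normal}.

\begin{lemma}\label{normal}
The closed normal words are $A^i$ and $B^i$. The normal words parallel to $a$, $l$, $f$, $r$ are, respectively,
\[
A^ia;\qquad A^ia^{n_p-1};\qquad B^if;\qquad A^ir\ \text{ and }\ B^ir .
\]
\end{lemma}

\begin{proof}
The four kinds of normal word end at a dart with tail $p$, with head $q$, with head $p$, and with tail $q$, respectively. Triangles have distinct vertices, so $h$ has only the first two of these properties. Likewise the ends of $a$ and $l$ have only the first, the end of $f$ only the second, and the end of $r$ only the last two. Finally, $a$ and $f$ move $h$ in orbits of sizes $n_p$ and $n_q$.
\end{proof}

\section{Right-equivalences and their tangent spaces.}

\subsection{Definitions.}\label{defs}
Let $\PP$ be the space of \emph{potentials}, that is, of possibly infinite linear combinations of cycles up to rotation. A cycle \emph{has a chord} if some rotation of it contains a path of length at least two parallel to an arrow. This is the case whenever it visits a vertex twice. We have
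\[
\PP=\PP_{\prim}\oplus\NN ,
\]
where $\PP_{\prim}$ consists of the combinations of chordless cycles and $\NN$ of the combinations of cycles with a chord. The component in $\PP_{\prim}$ is the \emph{primitive part}. An element of $\PP_{\prim}$ with all coefficients nonzero is a \emph{primitive} potential.

A \emph{right-equivalence} is an automorphism of the completed path algebra that fixes the vertices. The images of the arrows may be chosen freely among combinations of parallel paths, provided that the linear part is invertible \cite[Proposition 2.4]{DWZ}. So the group of right-equivalences is $\GG^{\un}\rtimes\GG^{\diag}$. Here $\GG^{\diag}$ rescales the arrows, and $\GG^{\un}$ adds to each arrow a combination of longer parallel paths.

Let $\gd$ and $\gu$ be the corresponding spaces of continuous derivations vanishing on the vertices. An element of $\gd$ sends each arrow to a multiple of itself, and an element of $\gu$ sends it to a combination of longer parallel paths. Since $\operatorname{char}\kk=0$, the exponential and logarithm series give $\GG^{\un}=\exp\gu$. A derivation $\xi$ acts on a potential by
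\[
\xi w=\sum_\alpha\xi(\alpha)\,\partial_\alpha w ,
\]
where $\alpha$ runs over the arrows and $\partial_\alpha$ is the cyclic derivative. The definition of a chord gives $\gu\PP\subset\NN$. Hence $\GG^{\un}$ does not change primitive parts.

The spaces $\gd$, $\gu$ and $\PP$ are products of finite-dimensional spaces. A continuous linear map between such products has closed image and a continuous linear section over that image. Indeed, it is the transpose of a linear map of discrete vector spaces, whose kernel and image have complements.

\subsection{From tangent spaces to orbits.}

\begin{lemma}\label{orbit}
Let $w\in\PP$, and suppose that $M=\gu w$ satisfies $\gu M\subset M$. Then $\GG^{\un}w=w+M$.
\end{lemma}

\begin{proof}
The space $M$ is closed, so $e^\xi w\in w+M$ for all $\xi\in\gu$. For the converse, fix a continuous linear section of $\gu\to M$. Given $Z\in M$, let $\xi$ be its image under the section, so that $\xi w=Z$. Then
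\[
e^{-\xi}(w+Z)=w+Z',\qquad Z'=\sum_{i\geq1}\frac{(-1)^i\,i}{(i+1)!}\,\xi^iZ\in M .
\]
All cycles in $Z'$ are longer than the shortest cycle in $Z$. On iterating, the errors $Z,Z',\dots$ tend to zero, and hence so do the derivations $\xi,\xi',\dots$. The product $\cdots e^{-\xi'}e^{-\xi}$ therefore converges in $\GG^{\un}$, and it sends $w+Z$ to $w$.
\end{proof}

\section{Primitive potentials on $Q_{\TT,2}$.}\label{primsec}

\subsection{Chordless cycles.}

\begin{lemma}\label{chordless}
The chordless cycles of $Q$ are $T_h$, $E_h$, $A_p$ and $B_p$.
\end{lemma}

\begin{proof}
Each of these cycles visits its vertices once, and no further arrow joins two of them. For this, note that an $a$-arrow keeps the tail of a dart and changes its head, and that each dart meets only one $b$-arrow and one $c$-arrow. So these cycles are chordless.

Let $C$ be a chordless cycle other than the $T_h$. It cannot contain two consecutive arrows of some $T_h$, since the rest of $C$ would be parallel to the third. So $l$ does not occur in $C$, and an $a$-arrow is never followed by a $b$-arrow. Thus $C$ is a power of $a$ or a word in $r,f$. In the second case any letter $r$ lies in a closed subpath $c_hb_hc_{\bar h}b_{\bar h}$, which forces $C=E_h$. The remaining cycles are powers of $a$ or of $f$ that visit no vertex twice, namely $A_p$ and $B_p$.
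\end{proof}

\subsection{Their coefficients up to rescaling.}
Write $W_{u,v}=W_{u,v,0}$. In \eqref{nf} there is one $T$ for each dart and one $E$ for each edge.

\begin{proposition}\label{prim}
Every primitive potential can be rescaled to some $W_{u,v}$. A rescaling that fixes all $T_h$ and $E_h$ multiplies $A_p$ and $B_p$ by the same factor $t_p$, and the tuples $(t_p)$ that occur are exactly those with $\prod_p t_p=1$. Consequently $\bigl(\prod_pu_p,\,(v_p/u_p)_p\bigr)$ identifies the classes of primitive potentials with $(\kk^\times)^{d+1}$.
\end{proposition}

\begin{proof}
Rescale one $b$-arrow per edge to adjust the $E_h$, and then the $a$-arrows to adjust the $T_h$.

Now let a rescaling multiply $c_hb_h$ by $\mu_h$. It fixes the $E_h$ exactly when $\mu_h\mu_{\bar h}=1$, and it fixes the $T_h$ for a unique choice of the factors of the $a$-arrows. Let $h$ run over the darts with tail $p$. The $T_h$ together consist of the arrows of $A_p$ and the arrows $c_h,b_h$, so $A_p$ is multiplied by $\prod\mu_h^{-1}$. The cycle $B_p$ consists of the arrows $c_{\bar h},b_{\bar h}$, so it is multiplied by the same number $t_p=\prod\mu_{\bar h}$. Each edge contributes an arbitrary pair of mutually inverse factors to its two endpoints. As the edge graph is connected, the only constraint is $\prod t_p=1$.

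The last claim follows because $\GG^{\un}$ does not change primitive parts.
\end{proof}

\section{Strongly generic potentials on $Q_{\TT,2}$.}

\subsection{The definition and the Jacobian relations.}
Let $W[C]$ be the coefficient of a cycle $C$ in $W$. The following is \cite[Definition 5.2]{Ab} with common factors cancelled.

\begin{definition}\label{strong}
A potential $W$ is \textbf{strongly generic} if its primitive part is a primitive potential and, for every puncture $p$,
\[
W[A_p]\prod_hW[E_h]+(-1)^{n_p}\,W[B_p]\prod_hW[T_h]\neq0 ,
\]
where $h$ runs over the darts with tail $p$.
\end{definition}

The two terms involve the same arrows, so the condition is invariant under right-equivalences. For $W_{u,v,s}$ it says that
\[
\ka_p:=u_p-v_p\neq0 .
\]
We assume this from now on and put $w=W_{u,v,s}$. Set $\eps_o=-2s$, and $\eps_p=0$ for $p\ne o$. Define $U,V\in\FF$ by
\[
e_hU=e_h(u_p+\eps_pA)\,a^{n_p-1},\qquad e_hV=e_h\,v_q\,f^{n_q-1}.
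\]
Let $I\subset\FF$ be the closed ideal generated by the relations
\begin{equation}\label{rel}
l=U,\qquad\quad
\begin{aligned}
rr&=la+fV,&\qquad fa&=lr-rV,&\qquad fr&=ra+lV,\\
rr&=al+Vf,& af&=rl-Vr,& rf&=ar+Vl,
\end{aligned}
\end{equation}
and let $\Lambda=\FF/I$. We map $I$ to $\PP$ by discarding the words that are not closed and taking the others up to rotation.

\begin{lemma}\label{tangent}
The image of $I$ in $\PP$ is $(\gd+\gu)w$.
\end{lemma}

\begin{proof}
In the notation of Figure~\ref{fig},
\begin{align*}
\partial_{a_{pq}}w&=e_{px}(l-U),\\
\partial_{b_{qp}}w&=c_{qx}\,a-c_{pq}\,r+c_{xp}\,V,\\
\partial_{c_{pq}}w&=a\,b_{px}-r\,b_{qp}+V\,b_{xq}.
\end{align*}
Multiply the second line on the left by each of the three $b$-arrows entering $\Delta$, and the third line on the right by each of the three $c$-arrows leaving $\Delta$. By \eqref{letters}, this gives the two rows of \eqref{rel}.

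A path parallel to an $a$-arrow is a word. A path parallel to $b_{qp}$ is a word followed by one of those three $b$-arrows, and a path parallel to $c_{pq}$ is one of those three $c$-arrows followed by a word. So, up to rotation, the products $P\,\partial_\alpha w$ with $P$ parallel to $\alpha$ are exactly the closed products of a word and a relation. Since $(\gd+\gu)w$ is a closed subspace, the lemma follows.
\end{proof}

\subsection{There is at most one extra parameter.}

\begin{lemma}\label{algebra}
In $\Lambda$ we have $aaf=aff=faa=ffa=0$, and
\begin{equation}\label{simple}
\begin{gathered}
ra=fr,\qquad rf=ar,\qquad rr=(u_p+\eps_pA)A+v_qB,\\
fa=(\ka_p+\eps_pA)\,a^{n_p-1}r,\qquad af=(\ka_q+\eps_qB)\,f^{n_q-1}r .
\end{gathered}
\end{equation}
Every word equals in $\Lambda$ a combination of parallel normal words with at least as many letters.
\end{lemma}

\begin{proof}
From \eqref{rel} we obtain
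\begin{align*}
aaf&=(rf-VU)U-aVr,& aff&=rUf-V(ar+VU),\\
faa&=U(fr-UV)-rVa,& ffa&=fUr-(ra+UV)V .
\end{align*}
All valences are at least $3$, so $U$ is a combination of powers $a^i$, and $V$ of powers $f^i$, with $i\geq2$. Hence every word on the right has at least four letters and contains one of the four words on the left. Iterating, each of these four words equals a combination of arbitrarily long words. It therefore vanishes, because $I$ is closed.

In particular $UV=VU=0$, which gives $ra=fr$ and $rf=ar$. The rest of \eqref{simple} follows from \eqref{rel} by substituting $l=U$ and moving $r$ to the right. Note here that $r$ interchanges $p$ and $q$.

For the last claim, replace each $l$ by $U$ and move all letters $r$ to the right. A resulting word that is not normal contains $rr$, $fa$ or $af$, and \eqref{simple} rewrites it as a combination of longer words. Repeating this gives a convergent sum of normal words.
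\end{proof}

\begin{proposition}\label{upper}
$\NN=\gu w+\kk A_o^2$.
\end{proposition}

\begin{proof}
We compute in $\Lambda$. Since $\ka_p$ and $\ka_q$ are nonzero, the factors $\ka_p+\eps_pA$ and $\ka_q+\eps_qB$ are invertible in $e_h\Lambda e_h$. Expanding $aa(fa)=0$ and $ff(af)=0$ by \eqref{simple} thus gives $a^{n_p+1}r=f^{n_q+1}r=0$. Multiply on the right by $r$, expand $rr$, and use $aaf=ffa=0$. The result is $a^{2n_p+1}=f^{2n_q+1}=0$. In particular
\[
A^3=B^3=AB=BA=0 .
\]
Now evaluate the word $afar$ in two ways:
\begin{equation}\label{key}
\begin{aligned}
a(fa)r&=(\ka_p+\eps_pA)\,A\,rr=\ka_pu_p\,A^2,\\
(af)ar&=(\ka_q+\eps_qB)\,B\,rr=\ka_qv_q\,B^2 .
\end{aligned}
\end{equation}
By Lemma~\ref{tangent}, the cycles $A_p^2$ and $B_q^2$ are nonzero multiples of each other modulo $(\gd+\gu)w$ whenever $p$ and $q$ are adjacent. The edge graph is connected and contains a triangle, so any two punctures are joined by walks of both parities. Hence all $A_p^2$ and $B_p^2$ are multiples of $A_o^2$ modulo $(\gd+\gu)w$.

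By Lemmas~\ref{algebra} and~\ref{normal}, every potential is congruent to a combination of powers of the $A_p$ and $B_p$. We conclude that
\[
\PP=\PP_{\prim}+\gd w+\gu w+\kk A_o^2 .
\]
Since $\gd w\subset\PP_{\prim}+\kk A_o^2$ and $\gu w+\kk A_o^2\subset\NN$, taking components in $\NN$ proves the claim.
\end{proof}

\subsection{An invariant.}
In this subsection $s=0$, so that $w=W_{u,v}$ and all $\eps_p$ vanish.

Let $K$ be the quotient of $\FF$ by the closed ideal generated by the rules $l\to U$, $ra\to fr$ and $rf\to ar$. Their left sides do not overlap, so $K$ has a topological basis of words $e_h\omega r^j$, with $\omega$ a word in $a$ and $f$. In $K$, moving $r$ past $\omega$ interchanges $a$ and $f$; we write $r\omega=\bar\omega r$. Define a continuous linear form $\Theta$ on $K$ by the following values at every dart, and by zero on all other basis words:
\begin{equation}\label{theta}
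\renewcommand{\arraystretch}{2}
\begin{array}{c|ccccccc}
 & A^2 & B^2 & Ar^2 & Br^2 & afar & fafr & r^4\\ \hline
\Theta & \dfrac1{u_p\ka_p} & \dfrac1{v_q\ka_q} & \dfrac1{\ka_p} & \dfrac1{\ka_q} & 1 & 1 & \dfrac{u_p}{\ka_p}+\dfrac{v_q}{\ka_q}
\end{array}
\end{equation}
These are the values suggested by \eqref{simple} and \eqref{key} once $\Theta(afar)=1$. We also regard $\Theta$ as a form on $\FF$.

\begin{proposition}\label{trace}
The form $\Theta$ is a trace and vanishes on $I$. It therefore defines forms on $\Lambda$ and on $\PP$, and $\Theta(\gu W_{u,v})=0$.
\end{proposition}

\begin{proof}
The seven words are closed (for $afar$ and $fafr$, see Figure~\ref{fig}). So for the trace property it suffices to compare $\Theta(\lambda X)$ with $\Theta(X\lambda)$, where $\lambda\in\{a,f,r\}$ and $X=\omega r^j$ is a basis word.
\begin{itemize}
\item For $\lambda=a$, both vanish unless $X$ is $a^{2n_p-1}$, $a^{n_p-1}r^2$ or $far$. In these cases they agree, because $a$ keeps the tail and $fara=fafr$.
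\item For $\lambda=f$, both vanish unless $X$ is $f^{2n_q-1}$, $f^{n_q-1}r^2$ or $afr$. In these cases they agree, because $f$ keeps the head and $afrf=afar$.
\item For $\lambda=r$, we compare $\bar\omega r^{j+1}$ at $\bar h$ with $\omega r^{j+1}$ at $h$. The last five columns of \eqref{theta} are invariant under this symmetry; for $r^4$ use $u_p/\ka_p=1+v_p/\ka_p$.
\end{itemize}

It remains to check that $\Theta(RX)=0$ for each relation $R$ in \eqref{rel} and each basis word $X$. In $K$ the relations become, up to sign, the following.
\begin{itemize}
\item $R=UV$ or $VU$. No word in \eqref{theta} begins with $UV$ or $VU$.
\item $R=fa-\ka_pa^{n_p-1}r$. Both terms give zero unless $X=fr$, and then
\[
\Theta(RX)=\Theta(fafr)-\ka_p\Theta(Ar^2)=0 .
\]
The relation $af-\ka_qf^{n_q-1}r$ is treated in the same way, with $X=ar$.
\item $R=r^2-u_pA-v_qB$. All terms give zero unless $X$ is $A$, $B$ or $r^2$. Then $\Theta(RX)$ is, respectively,
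\[
\frac1{\ka_p}-\frac{u_p}{u_p\ka_p},\qquad \frac1{\ka_q}-\frac{v_q}{v_q\ka_q},\qquad \Theta(r^4)-\frac{u_p}{\ka_p}-\frac{v_q}{\ka_q},
\]
and all three are zero.
\end{itemize}
The last assertion follows from Lemma~\ref{tangent}.
\end{proof}

\begin{proposition}\label{invariant}
$\Theta(\gu\NN)=0$.
\end{proposition}

\begin{proof}
Let $S_h$ be the space of combinations of the positive powers of $A$ and $B$ at $h$, and let $C$ be a nonempty closed word at $h$. By \eqref{theta}, $\Theta(S_hC)\ne0$ exactly when $C$ is a multiple of $A$, $B$ or $r^2$ in $K$. This means that $C$ is one of $A$, $al$, $la$, $B$, $rr$. By Lemma~\ref{chordless},
\begin{equation}\label{test}
\Theta(S_hC)=0\iff C\text{ has a chord}.
\end{equation}

Let $\xi\in\gu$, and let $\lambda$ be a letter starting at $h$. Then $\xi(\lambda)$ is a combination of words parallel to $\lambda$. By Lemmas~\ref{algebra} and~\ref{normal}, and since $l=u_pa^{n_p-1}$, we have in $\Lambda$
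\[
\xi(\lambda)=\gamma\lambda+Y\lambda,\qquad\gamma\in\kk,\quad Y\in S_h .
\]
Extend $\lambda$ to a chordless closed word $\lambda D$. Both $\xi(\lambda)D$ and $Y\lambda D$ are combinations of closed words with a chord. So \eqref{test} gives $\gamma\,\Theta(S_h\lambda D)=0$, and then $\gamma=0$.

Now let $C$ be a cycle with a chord. By the Leibniz rule, $\xi C$ is a sum of terms $\xi(\lambda)D'$, where $\lambda D'$ is a rotation of $C$. For each of them, $\Theta(\xi(\lambda)D')=\Theta(Y\lambda D')=0$ by \eqref{test}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}.}
By Proposition~\ref{prim}, a strongly generic potential can be rescaled into $W_{u,v}+\NN$ for some $u,v$ with all $\ka_p\neq0$. Put $M=\NN\cap\ker\Theta$. Since $\Theta(A_o^2)\neq0$, we have $\NN=M\oplus\kk A_o^2$.

Propositions~\ref{trace} and~\ref{invariant} give $\gu M\subset M$, and $\gu W_{u,v,s}\subset M$ for every $s$. By Proposition~\ref{upper}, the second inclusion is an equality. Lemma~\ref{orbit} now yields
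\[
\GG^{\un}\,W_{u,v,s}=W_{u,v,s}+M .
\]
As $s$ varies, these hyperplanes partition $W_{u,v}+\NN$. So every potential with primitive part $W_{u,v}$ is $\GG^{\un}$-equivalent to exactly one $W_{u,v,s}$. This proves (a).

Suppose that $\varphi\delta(W_{u,v,s})=W_{u',v',s'}$ with $\varphi\in\GG^{\un}$ and $\delta\in\GG^{\diag}$. Comparing primitive parts gives $\delta W_{u,v}=W_{u',v'}$. By Proposition~\ref{prim} and the uniqueness just proved,
\[
u'_p=t_pu_p,\qquad v'_p=t_pv_p,\qquad s'=t_o^2s,\qquad\text{where }\prod_pt_p=1 .
\]
Conversely, every such tuple $(t_p)$ comes from a rescaling. The orbits of this action on the triples $(u,v,s)$ are the fibres of the map in (b), and that map is onto. By Proposition~\ref{prim}, its first $d+1$ coordinates are the class of the primitive part. This proves (b).\qed

\medskip
\noindent\emph{Remark.} The bijection in Theorem~\ref{main} is given by regular functions of finitely many coefficients of a strongly generic potential. Indeed, the rescaling in Proposition~\ref{prim} is by Laurent monomials in the coefficients, and for $W\in W_{u,v}+\NN$ the last coordinate equals $(1-v_o/u_o)\,\Theta(W)$.

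\end{document}
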